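# Deterministic Dynamic Diameter and Enclosing Balls in High Dimensions, Below √2 and 2/√e

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how to maintain the diameter and the minimum enclosing ball of at most $n$ points in $\mathbb R^d$ under insertions and deletions. Banihashem et al. (2025) gave a randomized $2$-approximation that withstands an adversary who sees the algorithm's random bits. Later work reached $\sqrt2$ and below for the diameter, still with randomization, and $2/\sqrt e+\varepsilon$ for the enclosing ball.

We give three *deterministic* algorithms with *worst-case* update time. The first maintains a $(\sqrt2-\Omega(1/d))$-approximate diameter in time $O(d^3\log n+d^2\log^2 n)$, improving the randomized $\sqrt2$-approximation in time $\widetilde O(d^{19})$. The second achieves any fixed factor $1<c<\sqrt2$ in time $n^{2/c^2-1+\delta}\,\mathrm{poly}(d)$, which matches the best randomized exponent up to an arbitrarily small $\delta$. It also answers furthest-neighbor queries on the changing set. The third maintains a $(2/\sqrt e-\varepsilon)$-approximate enclosing ball in time $n^{25\varepsilon}\,\mathrm{poly}(d)$.

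## 1 Introduction

The diameter and the minimum enclosing ball (MEB) are two basic measures of the extent of a point set. They are used to assess clusters, flag outliers and train one-class classifiers, often on high-dimensional data that keeps changing. We want to maintain both with an update time that is polynomial in the dimension and far below the number of points.

**Diameter Problem.** Banihashem et al. [BGG+25] used centerpoints to maintain a $2$-approximation against an adaptive adversary. Hajiaghayi and Monemizadeh [HM26] improved the factor to $\sqrt2$ by taking centerpoints on a paraboloid. They also reached every fixed $1<c<\sqrt2$ with update exponent $2/c^2-1$, improving Indyk's $1/c^2$ [Ind03]. These algorithms may err, or, in the zero-error variants of [HM26], have only expected amortized bounds. The best deterministic factor we know of with sublinear updates is about $1.716$. It follows from the MEB algorithm of [GHM26] and Jung's theorem.

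| Approximation | Update Time | Guarantee | Adversary | Algorithm |
|---|---|---|---|---|
| $2$ | $O(d^5\log^{1.5}d\,\log^{1.5}n)$ | Worst-case | Adaptive | [BGG+25] |
| $\sqrt2+\varepsilon$ | $O_\varepsilon(d\log n)$ | Amortized | Oblivious | [CP14] |
| $\sqrt2$ | $O(d^{19}\log^{18}(dn))$ | Worst-case | Adaptive | [HM26] |
| $c<\sqrt2$ | $n^{2/c^2-1}\mathrm{poly}(d,\log n)$ | Worst-case | Adaptive | [HM26] |
| $\sqrt2-\Omega(1/d)$ | $O(d^3\log n+d^2\log^2n)$ | Worst-case | Deterministic | **This paper** |
| $c<\sqrt2$ | $n^{2/c^2-1+\delta}\mathrm{poly}(d)$ | Worst-case | Deterministic | **This paper** |

*Table 1: Fully dynamic diameter. Randomized bounds are shown for $\mathrm{poly}(n)$ updates and failure probability $1/\mathrm{poly}(n)$.*

**Minimum Enclosing Ball.** The factor $2$ of [BGG+25] also holds for MEB. Giliberti, Hajiaghayi and Monemizadeh [GHM26] improved it to $\kappa+\varepsilon$, where $\kappa=2/\sqrt e\approx1.213$. Their algorithm is deterministic, with worst-case update time $O(d\varepsilon^{-3}\log n)$, and they show that $\kappa$ is optimal for small-space streaming. One can go below $\kappa$ with furthest-neighbor queries, but even the exponent $2/c^2-1$ exceeds $0.35$ throughout that range. This leaves open whether the update exponent must jump at $\kappa$.

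**Adaptive adversary.** The adversary of [BGG+25, HM26] sees all past random bits but not future ones. A deterministic algorithm needs no such restriction. Its answers and time bounds hold for every update sequence, of any length.

### 1.1 Our Contribution

Our first result improves the $\sqrt2$-approximation of [HM26] in both factor and update time, and removes its randomness.

**Theorem 1.1.** *There is a deterministic fully dynamic algorithm that maintains a $(\sqrt2-\Omega(1/d))$-approximate diameter pair with worst-case update time $O(d^3\log n+d^2\log^2n)$.*

The second result derandomizes the whole range below $\sqrt2$. It also allows furthest-neighbor queries under updates, which [HM26] support only on a fixed set.

**Theorem 1.2.** *Fix $1<c<\sqrt2$ and $\delta>0$. There is a deterministic fully dynamic algorithm that maintains a $c$-approximate diameter pair and a $c$-approximate MEB, and answers $c$-approximate furthest-neighbor queries. Every operation takes worst-case time $n^{2/c^2-1+\delta}d^{O(1)}$.*

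The third result shows that the MEB exponent does not jump.

**Theorem 1.3.** *Fix $0<\varepsilon\le1/100$. There is a deterministic fully dynamic algorithm that maintains a $(2/\sqrt e-\varepsilon)$-approximate MEB with worst-case update time $n^{25\varepsilon}d^{O(1)}$.*

In the last two theorems the degree in $d$ depends on the fixed parameters, as it does in [HM26]. If randomization is allowed, their diameter bound below $\sqrt2$ avoids our factor $n^\delta$. We do not improve [GHM26] for MEB factors above $\kappa$.

**Overview of our techniques.** Theorem 1.1 follows the chain of cores of [HM26], with the median trimming and staggered snapshots of [GHM26]. In place of a centerpoint we use the mean and variance of the squared distances to a query. If the variance is small, most points are not much further than average. If it is large, many points are noticeably further than average, and some survive the deletions. Either case beats $\sqrt2$.

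Theorem 1.2 derandomizes data-dependent filtering [AR15, ALRW17]. Filters must catch every correlated pair, for all queries, and they must have small buckets, which concerns only the data. We separate these requirements. Our filters come from a four-wise independent family of sign matrices, multiplied entrywise by a *shift*. The first requirement holds for every shift. The second holds for a random shift once the data is arranged in nearly orthogonal groups, so conditional expectations find a good one.

For Theorem 1.3 we cover the points by $O(1)$ balls that satisfy the enclosure theorem of [GHM26]. We then test whether each ball has input points near its pole furthest from a proposed center. If it does not, that ball can be trimmed. If it does, the pole is close to the optimal ball, and moving the center helps.

### 1.2 Preliminaries

We work on the real RAM with square roots. Points carry identifiers, and $n$ is a known bound on the size of the current set $P$. Write $\mathbb B(o,R)$ for a closed ball, $F(y,P)=\max_{p\in P}\|p-y\|$, and $\mathrm{OPT}$ for the MEB radius. Put $\rho(\alpha)=\frac{1-\alpha}{1+\alpha}$, so that $\rho(c^2-1)=2/c^2-1$.

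A *$c$-approximate diameter pair* consists of two points of $P$ at distance at least $\mathrm{diam}(P)/c$. A *$c$-approximate furthest neighbor* of $y$ is a point of $P$ at distance at least $F(y,P)/c$ from $y$. A *$c$-approximate MEB* contains $P$ and has radius at most $c\cdot\mathrm{OPT}$.

Records carry insertion and deletion times and are kept while needed. A computation spread over several updates can thus read the set as it was when the computation began. We use global rebuilding [Ove83] in the following form. All proofs are in Appendix B.

**Lemma 1.4.** *Suppose a structure is built in time at most $T$ and then supports $\tau\ge4$ updates in worst-case time $U$ each. Then it can support any number of updates in worst-case time $O(U+T/\tau)$, with the same building and query times up to constant factors.*

## 2 Robust summaries of a point set

### 2.1 Cores

The coordinatewise median gives a length scale that deletions cannot easily destroy.

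**Lemma 2.1.** *Let $o$ be the coordinatewise median of a set $S$. Suppose $P$ contains at least $3|S|/4$ points of $S$, and some point at distance at least $R$ from $o$. Then for every $y$ we have $R\le3F(y,P)$ and $\mathbb B(o,R)\subseteq\mathbb B(y,5F(y,P))$.*

Let $\gamma=1/(100(d+1))$. The next procedure selects a *core* $X\subseteq S$ together with a function $U$ that bounds distances to it.

**Algorithm 1:** Core$(S)$, where $|S|=m\ge d$.

1. Let $T$ be the $\lceil m/2\rceil$ points nearest to the coordinatewise median. Expectations are over a uniform $p\in T$.
2. Let $\bar p=\mathbb Ep$ and $V=\mathbb E\|p-\bar p\|^2$. Let $g(y)$ and $v(y)$ be the mean and variance of $\|p-y\|^2$.
3. *(Type A.)* If at least $\gamma|T|$ points of $T$ have $\|p-\bar p\|^2\le(1-\gamma)V$, return them as $X$, with $U(y)^2=(2-\gamma)g(y)$.
4. *(Type B.)* Otherwise let $\hat p=(p,\|p\|^2)-\mathbb E(p,\|p\|^2)$ and $\Sigma=\mathbb E\hat p\hat p^{\top}$, with pseudoinverse $\Sigma^+$. Return
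$$X=\{p\in T:\|p-\bar p\|^2\le(1+8\gamma)V,\ \ \hat p^{\top}\Sigma^+\hat p\le4(d+1)\},$$
$$U(y)^2=\min\Big\{(2+8\gamma)g(y),\ \ g(y)+2\sqrt{(d+1)v(y)}\Big\}.$$

**Lemma 2.2.** *Algorithm 1 has the following properties.*

*(a) $\|p-y\|\le U(y)$ for all $p\in X$ and $y\in\mathbb R^d$.*

*(b) A structure supporting deletions from $S$ returns, for any $y$, a surviving* witness *$w\in S$. If at most $\gamma m/4000$ points were deleted, $P$ contains the survivors, and $F(y,P)\le U(y)$, then $\|w-y\|^2\ge(\frac12+\frac\gamma5)U(y)^2$.*

*(c) For type A, $|X|\ge\gamma m/2$. Construction takes time $O(md)$, evaluating $U$ takes $O(d)$, and a deletion or witness takes $O(d\log m)$. For type B, $|X|\ge m/4$ and these times are multiplied by $d$.*

### 2.2 Representative lists

For smaller factors we produce, for each query, a short list that accounts for the distance to every stored point.

**Definition 2.3.** Let $S\subseteq\mathbb B(o,R)$. A list $\Lambda\subseteq S$ is *$(\alpha,\sigma)$-representative for $y$* if every $p\in S$ has some $w\in\Lambda$ with
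$$\|p-w\|\le\sigma R\qquad\text{or}\qquad\big|\|p-y\|^2-\|w-y\|^2\big|\le\alpha\|w-y\|^2 .$$

Given an integer $B$ and $\epsilon\in(0,1/2)$, a *group* is a set of $B$ unit vectors whose pairwise inner products are at most $\epsilon$ in absolute value. A *cap with axis $u$*, for a unit vector $u$, is a set of unit vectors $x$ with $\langle x,u\rangle\ge\epsilon/2$.

**Lemma 2.4.** *Fix $\epsilon$, and let $d,\log_2m\le B$. Any $m$ unit vectors can be partitioned deterministically, in time $mB^{O(1)}$, into groups and at most $B^{O(1)}$ caps with known axes.*

**Lemma 2.5.** *Fix $a\in(0,1)$ and $\delta>0$. There is $\epsilon_0>0$ such that the following holds for $\epsilon\le\epsilon_0$ and all sufficiently large $B\ge d$. Given $G$ groups, we can deterministically compute in time $GB^{O(1)}$ a family of* buckets*, each containing at most $G$ of the vectors. For any unit $v$ we can then list, in time $B^{O(1)}$, buckets that together contain every input vector $x$ with $\langle x,v\rangle\ge a$. Each list has at most $\Gamma=O(d^2B^{\rho(a)+\delta})$ buckets, and each vector lies in at most $\Gamma$ buckets.*

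These lemmas give our main tool.

**Theorem 2.6.** *Fix $\alpha,\sigma\in(0,1)$ and $\delta>0$. At most $n$ points in a given ball can be stored in a deterministic structure that supports deletions and returns an $(\alpha,\sigma)$-representative list for any query. The building time per point, and the worst-case time of a deletion or query, are $n^{\rho(\alpha)+\delta}d^{O(1)}$.*

The structure is a tree of constant depth. Take $a$ slightly below $\alpha$, a small $\epsilon$, a large constant $K$, and $B=\lceil n^{1/K}\rceil$. Let $R_j=(1-\epsilon^2/32)^jR$, and let $J$ be least with $2(1-\epsilon^2/32)^J\le\sigma$. A node of type $(i,j)$ stores at most $B^i$ points in a ball $\mathbb B(o,R_j)$. The root has type $(K,0)$.

**Algorithm 2:** Building a node of type $(i,j)$.

1. If $i\le2$ or $j=J$, make a leaf.
2. Put the points within $(1-\epsilon)R_j$ of $o$ in a child of type $(i,j+1)$ with center $o$.
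3. Apply Lemma 2.4 to the directions $x_p=(p-o)/\|p-o\|$ of the other points. A cap with axis $u$ becomes a child of type $(i,j+1)$ with center $o+\epsilon R_ju/4$.
4. If there are at most $B^{i-2}$ groups, their points form one child of type $(i-1,j)$. Otherwise apply Lemma 2.5, and make each bucket a child of type $(i-1,j)$. These children keep the center $o$.

Deletions are passed to the children. An internal node lasts for $B^{i-2}$ deletions and is renewed by Lemma 1.4. A node with buckets therefore always has an *intact* group, one that has lost no point.

On a query $y$, a leaf reports all its points if $i\le2$, and one point otherwise. An internal node queries all its children that are not buckets. If it has buckets, it also reports an intact group and queries the buckets listed for $v$ and $-v$. Here $v$ is the direction of $y-o$, chosen arbitrarily if $y=o$.

## 3 Dynamic algorithms for the diameter problem

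### 3.1 Polylogarithmic update time

Let $P_\tau$ be the set after $\tau$ updates. Put $k_j=12000\cdot2^j/\gamma$, and let $h\ge0$ be least with $k_h\ge n$. For each level $j\le h$ and each multiple $\tau$ of $2^j$ there is a *job* $(j,\tau)$. Jobs with $\tau\le0$ are empty. For $j<h$, its *parent* is $(j+1,\tau')$, where $\tau'$ is the largest multiple of $2^{j+1}$ not exceeding $\tau-2^{j+1}$.

**Algorithm 3:** Job $(j,\tau)$, executed during updates $\tau+1,\dots,\tau+2^j$.

1. If $j=h$, the *input* is $P_\tau$. Otherwise it consists of the points of $P_\tau$ that are in the parent's remainder or were inserted after time $\tau'$.
2. While more than $k_j$ input points are left, run Core on them and remove the core. What is left is the *remainder*.
3. Keep a max-heap of the current points $y$ that are in the input or were inserted after time $\tau$. The key of $y$ is the largest $U(y)$ over the cores of this job.

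The job builds its structures in the first half of its interval and replays the updates at double speed in the second half. For $j=0$ it does both at once. It then follows the updates until time $\tau+3\cdot2^j$.

At time $t$, the *chain* consists of job $(0,t-1)$ and its ancestors. We take the point $y$ with the largest key in the chain and ask the core responsible for that key for a witness $w$. We also compute an exact diameter pair of $Z$, the set of current points that are in the remainder of $(0,t-1)$ or were just inserted. We output the longer of this pair and $\{y,w\}$.

**Lemma 3.1.** *The output pair has squared length at least $(\frac12+\frac\gamma5)\,\mathrm{diam}(P_t)^2$. The worst-case update time is $O(d^3\log n+d^2\log^2n)$.*

Theorem 1.1 follows.

### 3.2 Every factor below $\sqrt2$

Our remaining algorithms share one scheme. Take a new constant $K\ge3$ and $B=\lceil n^{1/K}\rceil$. A *level-$i$ structure* stores at most $B^i$ points and hands some of them to its own level-$(i-1)$ structure. The set $P$ is stored at level $K$. Level $2$ is recomputed after every update in time $O(B^4d)$.

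**Lemma 3.2.** *Suppose each level $i\ge3$ lasts for $\Omega(B^{i-1})$ updates and passes $O(1)$ updates down per update. Suppose its own work is at most $Q$ per update, and at most $Q$ per point when it is built. Then the scheme has worst-case update time $O(BQ+B^4d)$.*

**Furthest neighbors.** Fix a small constant $\lambda\le1/4$. Level $i$ uses $k=\lfloor B^{i-1}/4\rfloor$ and lasts for $\lfloor\lambda k\rfloor$ updates. Newly inserted points go to the level below. If the level is built on at most $2k$ points, they all go down too. Otherwise let $o$ be their coordinatewise median, and send down the $k$ points furthest from $o$. The others form a set $S$, which we store by Theorem 2.6 in the ball $\mathbb B(o,R)$ with $R=F(o,S)$.

A query collects the lists of all levels and all points of level $2$, and returns the furthest of them.

**Lemma 3.3.** *With $\alpha=c^2-1$ and $\sigma=(1-1/c)/3$, this structure answers $c$-approximate furthest-neighbor queries within the bounds of Theorem 1.2.*

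**Diameter.** We adapt Eppstein's nearest-neighbor paths [Epp95] to get a worst-case bound. To build level $i$, order its points so that each is followed by a $c$-approximate furthest neighbor among those not yet listed. Each point gets a *pointer* to its successor. Initially all points lie in a set $A$, stored by Lemma 3.3. The level below stores a set $D$, initially empty.

**Algorithm 4:** Link$(y)$.

1. Discard the pointer of $y$. Put $y$ in $D$, removing it from $A$ if it is there.
2. If $A\neq\emptyset$, find a $c$-approximate furthest neighbor $x\in A$ of $y$. Point $y$ to $x$, and move $x$ from $A$ to $D$.

An insertion of $y$ calls Link$(y)$. A deletion removes the point and its pointer, then calls Link on every point that pointed to it. The level lasts for $\lfloor B^{i-1}/4\rfloor$ updates. Its answer is the longer of its longest pointer, kept in a heap, and the answer of the level below.

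**Lemma 3.4.** *This structure maintains a $c$-approximate diameter pair within the bounds of Theorem 1.2.*

## 4 Dynamic algorithm for minimum enclosing ball

Call $g(x)=r^2+\|x-z\|^2$ the *quadratic* with center $z$ and radius $r$. Convex combinations of quadratics are quadratics. The next lemma is a standard iteration in the style of [BC03].

**Lemma 4.1.** *Fix $\lambda\in(0,1)$, and let $\mathcal F$ be a finite family of quadratics. Suppose an oracle maps any $x$ to some $g'\in\mathcal F$ with $g'(x)\ge\frac12\max_{f\in\mathcal F}f(x)$. Then $O(1)$ oracle calls find $g\in\mathrm{conv}\,\mathcal F$, with center $z$ and radius $r$, such that the oracle's answer at $z$ satisfies $g'(z)\le(1+\lambda)r^2$.*

Apply this to $\mathcal F=\{\|x-p\|^2:p\in P\}$, with Lemma 3.3 for a factor $c'$ slightly below $c$ as the oracle. Evaluating $g$ at the optimal center shows $r\le\mathrm{OPT}$. Also $P\subseteq\mathbb B(z,c'\sqrt{1+\lambda}\,r)$. For small $\lambda$ this gives the MEB claim of Theorem 1.2 and completes its proof.

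For Theorem 1.3 we need the following result.

**Theorem 4.2** ([GHM26, Theorem 2.2]). *If finitely many balls $\mathbb B(z_j,s_j)$ satisfy $\|z_i-z_j\|^2\le|s_i^2-s_j^2|$ for all $i,j$, then they lie in one ball of radius $\kappa\max_js_j$.*

**Layers.** We modify the furthest-neighbor levels of Section 3.2, using averaged squared distances as in [GHM26]. Each level receives the quadratics $g_1,\dots,g_{j-1}$ chosen by the levels above it. After forming $S$, it applies Lemma 4.1 with an exact oracle to these quadratics and to all functions
$$g_T(x)=\frac1k\sum_{p\in T}\|x-p\|^2,\qquad T\subseteq S,\ |T|=k.$$
The oracle only has to select the $k$ points furthest from $x$. Call the result $g_j$, with center $z_j$ and radius $r_j$, and set $s_j^2=(1+\lambda)^jr_j^2$. The points of $S$ in $\mathbb B(z_j,s_j)$ form *layer $j$*, and the others go down. Level $2$, if nonempty, does the same with $k=1$ and with $S$ equal to its whole set.

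**Lemma 4.3.** *The level capacities are respected, and the at most $K$ layers partition $P$. Their balls satisfy the hypothesis of Theorem 4.2. If $z^*$ is the optimal center, then for every $j$,*
$$s_j^2+\|z^*-z_j\|^2\le R_*^2:=(1+\lambda)^K(1+25\lambda)\,\mathrm{OPT}^2.$$

**Certifying a center.** Put $\beta=39\varepsilon$ and $\alpha=1-\beta$. Consider a nonempty layer with ball $\mathbb B(z,s)$. Lift its points to $\tilde p=(p,\sqrt{s^2-\|p-z\|^2})$, and store them by Theorem 2.6 in $\mathbb B((z,0),s)$. The layer at level $2$ simply lists all its lifted points.

For a proposed center $x$, let $t=\|x-z\|$, and let $y$ be a point of $\mathbb B(z,s)$ furthest from $x$. Query $(y,0)$, and let $\hat D$ be its distance to the nearest listed point. Define
$$\hat\Phi(x)=(s+t)^2-\frac ts\big(\beta\hat D^2-4\sigma s^2\big),\qquad\Phi(x)=\alpha(s+t)^2+\beta\max_p\|\tilde p-(x,0)\|^2,$$
with $\hat\Phi(x)=t^2$ if $s=0$. The algorithm can compute $\hat\Phi$, while $\Phi$ serves the analysis.

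**Lemma 4.4.** *Every point $p$ of the layer satisfies $\|p-x\|^2\le\hat\Phi(x)\le\Phi(x)+4\sigma st$.*

**Lemma 4.5.** *The affine hull $H$ of the layer centers contains a point $x$ with $\|x-z_1\|\le\kappa R_*$ such that $\Phi(x)\le(\kappa^2-0.064\beta)R_*^2$ for every nonempty layer.*

Let $s^*=\max_js_j$. After each update we try every $x$ in a $\lambda s^*$-net of $H\cap\mathbb B(z_1,3s^*)$. The net has constant size because $\dim H<K$. We output the $x$ that minimizes the largest $\hat\Phi(x)$ over the layers, with the square root of that value as the radius. Appendix B.3 deduces Theorem 1.3.

## References

- [ABI86] N. Alon, L. Babai, A. Itai. A fast and simple randomized parallel algorithm for the maximal independent set problem. *J. Algorithms*, 1986.
- [Ahl17] T. D. Ahle. Optimal Las Vegas locality sensitive data structures. FOCS 2017.
- [ALRW17] A. Andoni, T. Laarhoven, I. Razenshteyn, E. Waingarten. Optimal hashing-based time-space trade-offs for approximate near neighbors. SODA 2017.
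- [AR15] A. Andoni, I. Razenshteyn. Optimal data-dependent hashing for approximate near neighbors. STOC 2015.
- [AS15] P. K. Agarwal, R. Sharathkumar. Streaming algorithms for extent problems in high dimensions. *Algorithmica*, 2015.
- [BC03] M. Bădoiu, K. L. Clarkson. Smaller core-sets for balls. SODA 2003.
- [BDGL16] A. Becker, L. Ducas, N. Gama, T. Laarhoven. New directions in nearest neighbor searching with applications to lattice sieving. SODA 2016.
- [BGG+25] K. Banihashem, J. Giliberti, S. Goudarzi, M. Hajiaghayi, P. Jabbarzade, M. Monemizadeh. Dynamic diameter in high-dimensions against adaptive adversary and beyond. arXiv:2511.01065.
- [BGG+26] K. Banihashem et al. Adversarially robust approximate furthest neighbor. arXiv:2605.16618.
- [CM96] B. Chazelle, J. Matoušek. On linear-time deterministic algorithms for optimization problems in fixed dimension. *J. Algorithms*, 1996.
- [CP14] T. M. Chan, V. Pathak. Streaming and dynamic algorithms for minimum enclosing balls in high dimensions. *Comput. Geom.*, 2014.
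- [DV04] J. Dunagan, S. Vempala. Optimal outlier removal in high-dimensional spaces. *JCSS*, 2004.
- [Epp95] D. Eppstein. Dynamic Euclidean minimum spanning trees and extrema of binary functions. *Discrete Comput. Geom.*, 1995.
- [GHM26] J. Giliberti, M. Hajiaghayi, M. Monemizadeh. Minimum enclosing balls in high dimensions: optimal approximation across models. arXiv:2612.12054.
- [GIV01] A. Goel, P. Indyk, K. Varadarajan. Reductions among high dimensional proximity problems. SODA 2001.
- [HM26] M. Hajiaghayi, M. Monemizadeh. Finding the farthest in high dimensions: dynamic diameter and farthest-neighbor search. arXiv:2611.17050.
- [HS11] S. Har-Peled, M. Sharir. Relative $(p,\varepsilon)$-approximations in geometry. *Discrete Comput. Geom.*, 2011.
- [Ind03] P. Indyk. Better algorithms for high-dimensional proximity problems via asymmetric embeddings. SODA 2003.
- [KKKO16] M. Karppa, P. Kaski, J. Kohonen, P. Ó Catháin. Explicit correlation amplifiers for finding outlier correlations in deterministic subquadratic time. ESA 2016.
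- [KL19] Z. Karnin, E. Liberty. Discrepancy, coresets, and sketches in machine learning. COLT 2019.
- [LLS01] Y. Li, P. M. Long, A. Srinivasan. Improved bounds on the sample complexity of learning. *JCSS*, 2001.
- [Ove83] M. H. Overmars. *The Design of Dynamic Data Structures*. Springer, 1983.
- [Wei19] A. Wei. Optimal Las Vegas approximate near neighbors in $\ell_p$. SODA 2019.

## A Further related work

The link between enclosing balls, furthest neighbors and the factor $\sqrt2$ goes back to [GIV01]. Chains of balls were developed in [AS15, CP14]. Furthest-neighbor search on a fixed set under adaptive queries is studied in [BGG+26, HM26]. The paper [HM26] also uses intact blocks as witnesses, and it gives time–space tradeoffs and bit-complexity bounds that we do not pursue.

Separating dense caps from a pseudorandom remainder is the idea of [AR15]. The exponent $\rho(\alpha)$ and filters in product form appear in [BDGL16, ALRW17]. The filters of [Ahl17, Wei19] have no false negatives, but their running time is bounded only in expectation. Deterministic correlation search in the offline setting is treated in [KKKO16].

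The halving in Lemma 2.4 is the discrepancy method of [CM96], applied to a kernel as in [KL19]. The covariance test in Algorithm 1 is a standard form of outlier removal [DV04].

## B Missing Proofs

### B.1 Robust summaries

**Proof of Lemma 1.4.** Cut the updates into phases of length $2\lfloor\tau/4\rfloor$. During the first half of a phase, build a new copy on the set as it was when the phase began. During the second half, feed it the updates of the phase, two at a time. It answers queries during the next phase. No copy sees more than $\tau$ updates. ∎

**Proof of Lemma 2.1.** Write $m=|S|$ and $F=F(y,P)$. For each coordinate $i$, at least $m/2$ points of $S$ have $|p_i-y_i|\ge|o_i-y_i|$, and at least $m/4$ of them are in $P$. Summing over $i$ gives
$$\frac m4\|o-y\|^2\le\sum_{p\in S\cap P}\|p-y\|^2\le mF^2.$$
So $\|o-y\|\le2F$, and both claims follow from the triangle inequality. ∎

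**Proof of Lemma 2.2.** Write $f(p)=\|p-y\|^2$, $g=g(y)$ and $v=v(y)$.

*(a)* We have $g=V+\|y-\bar p\|^2$. If $\|p-\bar p\|^2\le(1+\beta)V$, the triangle and Cauchy–Schwarz inequalities give $f(p)\le(2+\beta)g$. For type B, put $q=(-2y,1)$. Then $f(p)-g=\langle q,\hat p\rangle$ and $v=q^\top\Sigma q$. Since $\hat p$ is in the range of $\Sigma$, Cauchy–Schwarz gives $f(p)-g\le(v\,\hat p^\top\Sigma^+\hat p)^{1/2}$.

*(c)* The size bound for type A is immediate. For type B we have $V>0$. The variable $\xi=\|p-\bar p\|^2/V-1\ge-1$ has mean zero, and $\Pr[\xi\le-\gamma]<\gamma$. Hence $\mathbb E\xi_+=\mathbb E\xi_-\le2\gamma$, and $\Pr[\xi>8\gamma]\le1/4$. Also $\mathbb E\,\hat p^\top\Sigma^+\hat p=\mathrm{rank}\,\Sigma\le d+1$, so the second test rejects at most a quarter of $T$. Thus $|X|\ge|T|/2$.

For witnesses, keep a balanced binary tree over $T$. Each node stores the sum of the vectors $(p,\|p\|^2,1)$ over its surviving points. For type B it also stores the sum of their outer products. These determine $\sum1$ and $\sum f$, and for type B also $\sum f^2$.

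Descend to the child with the larger ratio $\sum f/\sum1$ for type A, or $\sum f^2/\sum f$ for type B. Ignore children with denominator zero, and return any survivor if the root has denominator zero. The ratio never decreases, so the leaf $w$ has $L:=f(w)$ at least the ratio at the root. With linear-time selection, the time bounds follow.

*(b)* The case $U(y)=0$ is trivial, so scale to $U(y)=1$. At most a fraction $\eta=\gamma/2000$ of $T$ has been deleted. More than half of $S$ is at least as far from the median as every point of $T$. Lemma 2.1 therefore gives $f\le25$ on $T$.

For type A, $L\ge g-25\eta=\frac1{2-\gamma}-25\eta\ge\frac12+\frac\gamma5$.

For type B, $g\ge\frac1{2+8\gamma}\ge\frac12-2\gamma>25\eta$, so the root has a positive denominator. The sum of $f^2-Lf$ over the survivors is nonpositive, so $\mathbb E[f^2-Lf]\le625\eta$. Equivalently,
$$L\ge g+\frac{v-625\eta}{g}.$$
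If $g\ge2/3$, this is at least $2/3-1000\eta$, which suffices. Otherwise $2\sqrt{(d+1)v}\ge1-g>1/3$, so $v\ge2.7\gamma$. Then $L\ge g+3\gamma\ge\frac12+\gamma$. ∎

**Proof of Lemma 2.4.** Let $k$ be the least even integer with $2^k\ge8B$, and put $\omega=\epsilon^k/(8B)=B^{-O(1)}$. Let $s$ be the least power of two with $s\ge2(B/\omega)^2$. The vectors $\psi(x)=x^{\otimes k}$ have unit norm. We use them only through $\langle\psi(x),\psi(x')\rangle=\langle x,x'\rangle^k$.

We work in rounds on the remaining set $X$. If $|X|<s$, each vector becomes its own cap. Otherwise take $X'\subseteq X$ whose size is a power of two and exceeds $|X|/2$. Halve it recursively into *cells* of size $s$, as follows.

To halve a set, cut it into chunks of size $s$ and pair up the vectors in each chunk. For each pair in turn, send one vector $x$ left and the other $x'$ right. Choose the order so that $\psi(x)-\psi(x')$ has nonpositive inner product with the sum of the earlier differences in that chunk. The final sum of a chunk then has squared norm at most $2s$. So the mean of $\psi$ on either half is within $\sqrt{2/s}\le\omega/B$ of its mean on the set. There are at most $B$ halvings, so each cell's mean is within $\omega$ of the mean on $X'$.

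In each cell, greedily extract groups until fewer than $s/2$ vectors remain. If this succeeds in all cells, remove these groups. They cover at least $|X|/4$ vectors.

Otherwise, in some cell, a partial group with fewer than $B$ members cannot be extended. One of its members $u$ then has $|\langle x,u\rangle|>\epsilon$ for at least $s/(2B)$ vectors of the cell. The mean of $\langle x,u\rangle^k$ is thus at least $4\omega$ on the cell, and at least $3\omega$ on $X'$. Vectors with $|\langle x,u\rangle|<\epsilon/2$ contribute at most $(\epsilon/2)^k\le\omega$ to this mean. So $u$ or $-u$ is the axis of a cap with at least $\omega|X'|$ vectors, and we remove that cap.

There are $O(\omega^{-1}\log m)$ rounds, each taking time $mB^{O(1)}$. ∎

**Proof of Lemma 2.5.** We use two known facts.

- There is an explicit four-wise independent distribution on $N$ uniform signs that is uniform on $O(N^2)$ outcomes [ABI86].
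- Consider a family of events of VC-dimension $D$, a number $w\in(0,1/2)$, and a sufficiently large absolute constant $C$. Draw $\lceil CDw^{-1}\ln(1/w)\rceil$ independent samples. With probability at least $3/4$, the empirical frequency of every event $E$ is within $\frac12\max\{w,\Pr E\}$ of $\Pr E$ [LLS01, HS11].

Choose $0<\eta\le\min\{1/15,a/4\}$ so small that $a'=a-3\eta$ satisfies $(1+5\eta)(\rho(a')+2\eta)\le\rho(a)+\delta$. Put $r=\lceil8/\eta\rceil$ and $\epsilon_0=\eta/r$. Let $t$ be a large integer constant, $b=t^4$ and $\mu=e^{-t^2/2}$. In particular, $4\le\mu^{-\eta}$ and $6/(\eta^2b)\le1/2$.

*A constant-size code.* There is a set $\mathcal C\subset\mathbb R^b$ of at most $\mu^{-2}$ vectors, each of squared norm at most $(1+\eta)b$, with two properties:

1. For unit $u,u'$ with $\langle u,u'\rangle\ge a'$, some $\zeta\in\mathcal C$ has $\langle\zeta,u\rangle\ge t$ and $\langle\zeta,u'\rangle\ge t$.
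2. For every unit $u$, at most $\mu^{-\rho(a')-\eta}$ vectors $\zeta\in\mathcal C$ have $\langle\zeta,u\rangle\ge t$.

To see this, let $\zeta$ be a standard Gaussian vector and $q=\langle u,u'\rangle$. The two inner products are $\sqrt{(1+q)/2}\,N_1\pm\sqrt{(1-q)/2}\,N_2$, with $N_1,N_2$ independent standard normals. Restricting to $|N_2|\le1$ shows that the event in (1) has probability at least
$$w=\tfrac12\Pr\Big[N_1\ge(t+1)\sqrt{2/(1+a')}\Big]=\mu^{1+\rho(a')}e^{-O(t)}.$$
The event in (2) has probability at most $\mu$, and $w\le\mu$. Intersections of two halfspaces have VC-dimension $O(b)$. By the second fact, $\mu^{-1-\rho(a')}e^{O(t)}\le\mu^{-2}$ samples satisfy (1) and (2) with probability at least $3/4$. Each sample violates the norm bound with probability at most $e^{-\eta^2t^4/8}$, which is negligible. So $\mathcal C$ exists. It depends only on $a$ and $\delta$, and is part of the program.

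*Filters.* Let $\ell$ be least with $\mu^{-\ell}\ge B^{1+5\eta}$. Let $\mathcal Z$ be a family of $O(d^2)$ sign matrices of size $b\times d$ whose entries are four-wise independent. The *shift* consists of $b\times d$ sign matrices $W_1,\dots,W_{2\ell}$, chosen below. For $Z\in\mathcal Z$, let $\Pi_{Z,j}$ be the entrywise product of $W_j$ and $Z$, divided by $\sqrt b$.

A *filter* consists of a matrix $Z\in\mathcal Z$, a set $I\subseteq[2\ell]$ of size $\ell$, and a vector $\zeta_j\in\mathcal C$ for each $j\in I$. A unit vector $x$ *passes* it if, for all $j\in I$,
$$\|\Pi_{Z,j}x\|^2\ge1-\eta\qquad\text{and}\qquad\langle\zeta_j,\Pi_{Z,j}x\rangle\ge t\,\|\Pi_{Z,j}x\|.$$
There are at most $|\mathcal Z|4^\ell\mu^{-2\ell}=O(d^2B^3)\le B^6$ filters. By (2), any unit vector passes at most $|\mathcal Z|\mu^{-\ell(\rho(a')+2\eta)}=O(d^2B^{\rho(a)+\delta})$ of them.

*For every shift, correlated vectors pass a common filter.* Let $x,v$ be unit vectors with $\langle x,v\rangle\ge a$. Fix $j$ and draw $Z$ uniformly. The entries of $\Pi=\Pi_{Z,j}$ are four-wise independent, so $\|\Pi z\|^2$ has mean $\|z\|^2$ and variance at most $2\|z\|^4/b$. By Chebyshev's inequality, with probability at least $1/2$ the squared norms of $x$, $v$ and $x-v$ are all preserved within a factor $1\pm\eta$.

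In that event $\langle\Pi x,\Pi v\rangle\ge a-2\eta$, and the normalized images have inner product at least $a'$. By averaging, one $Z$ has this property for at least $\ell$ indices $j$. Property (1) supplies the vectors $\zeta_j$.

*For some shift, every filter is light.* Fix a filter and a set $Y$ of $r$ vectors from one group. Their sum $y$ has $\|y\|^2\le r(1+\eta)$. If all of $Y$ passes the filter, then
$$\Xi:=\sum_{j\in I}\langle\zeta_j,\Pi_{Z,j}y\rangle\ \ge\ \theta:=r\ell t\sqrt{1-\eta}.$$
Now $\Xi$ is a linear form in the entries of the shift, and its squared coefficients sum to at most $\nu=r\ell(1+\eta)^2$. Let $h=\lfloor\theta^2/(2\nu)\rfloor$. For a uniformly random shift, $\mathbb E\,\Xi^{2h}\le(2h-1)!!\,\nu^h\le\sqrt2(2h\nu/e)^h$. Hence
$$\mathbb E(\Xi/\theta)^{2h}\le4e^{-\theta^2/(2\nu)}\le4\mu^{r\ell(1-3\eta)}\le4B^{-r(1+\eta)}.$$
The sum of $(\Xi/\theta)^{2h}$ over all filters and all sets $Y$ therefore has expectation at most
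$$B^6\cdot GB^r\cdot4B^{-r(1+\eta)}\le G/B.$$

Fix the $2\ell bd$ signs one at a time, never increasing the conditional expectation of this sum. Conditional moments of a linear form are computed exactly by adding one variable at a time and applying the binomial theorem. The total time is $GB^{O(1)}$.

For the resulting shift, each filter has at most $G/B$ groups in which $r$ or more vectors pass. So at most $(r-1)G+B\cdot G/B=rG$ vectors pass it. Split them into $r$ buckets of size at most $G$. For a query $v$, test every filter and list the buckets of those that $v$ passes. ∎

**Proof of Theorem 2.6.** Choose $a<\alpha$ with $\rho(a)\le\rho(\alpha)+\delta/4$. Use Lemma 2.5 with $\delta/4$, so that $\Gamma=O(d^2B^{\rho(\alpha)+\delta/2})$. Choose $\epsilon\le\epsilon_0$ small in terms of $\alpha-a$. This fixes $J$ and every exponent written $B^{O(1)}$ below, independently of $K$.

If $d>B$, then $n<d^K$ and we may list all points. The same applies if $n$ is bounded by a constant. So assume that $B$ is large and $d,\log_2n\le B$.

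*The children are valid.* A point in a cap has $\langle p-o,u\rangle\ge\epsilon R_j/4$. Its squared distance to $o+\epsilon R_ju/4$ is therefore at most $(1-\epsilon^2/16)R_j^2\le R_{j+1}^2$. There are at most $B^{i-1}$ groups, so each child from Step 4 has at most $B^{i-1}$ points.

*Correctness.* We use induction on the height of a node, always with the root radius in the term $\sigma R$. Leaves are correct by the choice of $J$. A point in a queried child is represented by induction. Any other point $p$ lies in a group at a node with buckets, and $|\langle x_p,v\rangle|<a$.

Put $A=R_j^2+\|y-o\|^2$. Every grouped point $p'$ has $(1-\epsilon)R_j\le\|p'-o\|\le R_j$, so
$$\big|\|p'-y\|^2-A\big|\le\big(2\epsilon+|\langle x_{p'},v\rangle|\big)A.$$
The Gram matrix of the intact group has norm at most $1+B\epsilon$. Hence one of its points $w$ has $\langle x_w,v\rangle^2\le\epsilon+1/B\le2\epsilon$. Applying the display to $p$ and to $w$ gives
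$$\big|\|p-y\|^2-\|w-y\|^2\big|\le\big(a+O(\sqrt\epsilon)\big)\|w-y\|^2\le\alpha\|w-y\|^2.$$

*Time.* A root-to-leaf path decreases $i$ at most $K$ times and increases $j$ at most $J$ times. At each node, a query enters at most $2\Gamma$ children of the first kind and $B^{O(1)}$ of the second. It spends $B^{O(1)}$ time per node, for a total of $O(\Gamma^KB^{O(1)})$.

A stored point lies either in one child of the second kind or in at most $\Gamma$ children of the first. So a node of type $(i,j)$ is built in time $O(\Gamma^iB^{O(1)})$ per point. Lemma 1.4 multiplies the deletion time at that node by a constant and adds $O(B^2\cdot\Gamma^iB^{O(1)})$. The depth is constant, so by induction a deletion also takes $O(\Gamma^iB^{O(1)})$.

Finally, $\Gamma^K=O(d^{2K}n^{\rho(\alpha)+\delta/2})$. For large enough $K$, the factor $B^{O(1)}$ is $O(n^{\delta/2})$. ∎

### B.2 Diameter

**Proof of Lemma 3.1.** A level-$j$ job starts $2\cdot2^j$ or $3\cdot2^j$ updates after its parent, so the parent has finished by then. It follows that the level-$j$ job of the chain started fewer than $3\cdot2^j$ updates ago. Each of its cores was computed from $m>k_j$ points, so at most $\gamma m/4000$ of those have been deleted.

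A current point enters the highest chain job that starts at or after its insertion, if there is one. It is then passed down until some core takes it. So every current point lies in $Z$ or in a core of the chain.

Let $\{p,q\}$ be a diameter pair. If both points lie in $Z$, the answer is exact. Otherwise take the highest chain job that has one of them, say $p$, in a core. Then $q$ is in the heap of that job, and its key is at least $\|p-q\|$ by Lemma 2.2(a). The largest key therefore satisfies $U(y)\ge\mathrm{diam}(P_t)\ge F(y,P_t)$, and Lemma 2.2(b) gives the claimed length.

A level-$j$ job has at most $3k_j$ input points. It thus creates $O(d)$ cores of type A and $O(1)$ of type B. A key costs $O(d^2)$, and building the job costs $O(k_j(d^2+\log n))$. This is $O(d^3+d\log n)$ per update. Applying an update to a job costs $O(d^2\log n)$. There are $O(1)$ live jobs on each of $O(\log n)$ levels. Finally, $|Z|=O(d)$, so its diameter takes time $O(d^3)$. ∎

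**Proof of Lemma 3.2.** Level $i$ is built in time $O(B^iQ+B^4d)$. By Lemma 1.4, its update time satisfies $U_i=O(U_{i-1}+BQ+B^4d)$. There are $O(1)$ levels. ∎

**Proof of Lemma 3.3.** The level below holds at most $2k+\lambda k\le B^{i-1}$ points. During the lifetime of a level with a set $S$, one of its $k$ furthest points survives, as do three quarters of its points. Lemma 2.1 gives $R\le3F(y,P)$ for all $y$.

Let $p$ be the point furthest from $y$. If $p$ is at level $2$, it is collected. Otherwise its representative $w$ satisfies
$$\|w-y\|\ge(1-3\sigma)F(y,P)\qquad\text{or}\qquad(1+\alpha)\|w-y\|^2\ge F(y,P)^2.$$
Both give the factor $c$. For the time bound, use Theorem 2.6 with $\delta/2$ and Lemma 3.2 with $K\ge4/\delta$. ∎

**Proof of Lemma 3.4.** We show that for distinct current points $x\in A$ and $y$, one of the two has a pointer of length at least $\|x-y\|/c$. Since $A$ only shrinks, $x$ has always been in $A$, and Link$(x)$ was never called.

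If Link$(y)$ was ever called, then $x$ was a candidate in the last such call, and the pointer made then still exists. Otherwise both points are original and have lost no pointer. The earlier of the two in the initial order then has the required pointer. Pairs inside $D$ are handled by the level below, with the same factor $c$.

A point is the target of at most one original pointer. It is also the target of at most one pointer made by Link, because it then leaves $A$. So an update makes at most two calls to Link and adds at most four points to $D$, which gives $|D|\le B^{i-1}$. Building takes $O(1)$ operations of Lemma 3.3 per point, and so does an update. Apply Lemma 3.3 with $\delta/2$ and Lemma 3.2 with $K\ge4/\delta$. ∎

### B.3 Minimum enclosing ball

**Proof of Lemma 4.1.** Start from any member $g$ of $\mathcal F$. While the condition fails, replace $g$ by $(1-\theta)g+\theta g'$, where $\theta=\lambda/4$. If $g'$ has center $z'$ and radius $r'$, the new squared radius is
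$$(1-\theta)r^2+\theta r'^2+\theta(1-\theta)\|z-z'\|^2\ge(1-\theta)\big(r^2+\theta g'(z)\big).$$
Let $M=\min_x\max_{f\in\mathcal F}f(x)$. Always $r^2\le M$ and $g'(z)\ge M/2$. If $M=0$, we stop at once. Otherwise the first step makes $r^2=\Omega(\lambda M)$, and each later step multiplies $r^2$ by at least $1+\lambda^2/8$. ∎

**Proof of Lemma 4.3.** Every $g_T$ satisfies $g_T(z_j)\le(1+\lambda)r_j^2\le s_j^2$. So fewer than $k$ points of $S$ lie outside $\mathbb B(z_j,s_j)$. The level below receives at most $2k+\lambda k\le B^{i-1}$ points, and level $2$ leaves none uncovered.

For $i<j$ we have $g_i(z_j)\le(1+\lambda)r_j^2$. Hence
$$s_i^2+\|z_i-z_j\|^2\le(1+\lambda)^ig_i(z_j)\le s_j^2.$$

During the lifetime of a level, at most a $\lambda$ fraction of any $T$ is deleted. By Lemma 2.1, each deleted point of $T$ is within $5F(z^*,P)=5\,\mathrm{OPT}$ of $z^*$. At level $2$ no point of $T$ is deleted. So $g_T(z^*)\le(1+25\lambda)\mathrm{OPT}^2$. Convex combinations preserve this bound, so it holds for every $g_j$. Multiplying by $(1+\lambda)^j$ finishes the proof. ∎

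**Proof of Lemma 4.4.** The case $s=0$ is clear. Otherwise write $z-x=tu$ and $y=z+su$ with $u$ a unit vector. Since $\tilde p$ is at distance exactly $s$ from $(z,0)$, expanding the squares gives
$$\|p-x\|^2\le\|\tilde p-(x,0)\|^2=(s+t)^2-\frac ts\|\tilde p-(y,0)\|^2.$$
With $D=\min_p\|\tilde p-(y,0)\|$, it follows that
$$\Phi(x)=(s+t)^2-\beta\frac tsD^2.\tag{1}$$
Apply Definition 2.3 to the point attaining $D$. It gives $D\ge\hat D-\sigma s$ or $D^2\ge\beta\hat D^2$. As $\hat D\le2s$, both imply $D^2\ge\beta\hat D^2-4\sigma s^2$. This proves the first inequality. The second follows from $\hat D\ge D$. ∎

**Proof of Lemma 4.5.** The case $R_*=0$ is trivial, so scale to $R_*=1$. By Lemma 4.3 and Theorem 4.2, all layer balls lie in some $\mathbb B(\hat z,\kappa)$. Projecting $\hat z$ onto $H$ preserves this, so assume $\hat z\in H$. Let $z'$ be the projection of $z^*$ onto $H$. Put
$$\theta=\beta/5,\qquad x=(1-\theta)\hat z+\theta z'.$$
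Both $\hat z$ and $z'$ are within $\kappa$ of $z_1$, and hence so is $x$.

Fix a nonempty layer with ball $\mathbb B(z,s)$. If $s+t\le6/5$, then $\Phi(x)\le1.44$. This suffices because $\kappa^2>1.4715$ and $\beta\le0.39$.

Otherwise $t>6/5-s\ge1/5$, and $y\in H$. By convexity and $\|y-z'\|\le\|y-z^*\|$,
$$(s+t)^2=\|y-x\|^2\le(1-\theta)\kappa^2+\theta\|y-z^*\|^2.$$
If $s=0$, then $y\in P$, so $\|y-z^*\|\le1$ and we are done.

For $s>0$, let $p$ attain $D$ in (1). Write $q=\|y-p\|$ and $h^2=s^2-\|p-z\|^2$, so that $D^2=q^2+h^2$. We have $\|p-z^*\|\le1$, and Lemma 4.3 gives $\|z-z^*\|^2\le1-s^2$. Therefore
$$\|y-z^*\|^2=\|p-z^*\|^2+h^2+2\langle y-p,z-z^*\rangle\le1+h^2+2q\sqrt{1-s^2}.$$
Substituting into (1),
$$\Phi(x)\le\kappa^2-\theta(\kappa^2-1)+\Big(\theta-\frac{\beta t}s\Big)h^2+\Big(2\theta q\sqrt{1-s^2}-\frac{\beta t}sq^2\Big).$$
The coefficient of $h^2$ is nonpositive because $t/s\ge1/5$. Maximizing over $q$ bounds the last bracket by
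$$\frac{\theta^2s(1-s^2)}{\beta t}\le\frac\beta{25}\cdot\frac{s(1-s^2)}{6/5-s}\le0.03\beta.$$
The last step uses $s^3-1.75s+0.9>0$ on $[0,1]$. That polynomial has its minimum at $s=\sqrt{7/12}$, where it exceeds $0.008$. Since $(\kappa^2-1)/5>0.094$, the lemma follows. ∎

**Proof of Theorem 1.3.** Set $\delta=\varepsilon/2$ and $K=\lceil4/\delta\rceil$. Then choose $\lambda$ and $\sigma$ small in terms of $\varepsilon$ and $K$. By Lemma 4.4, the output ball contains $P$.

If $s^*=0$, all layer centers coincide and the answer is exact. Otherwise Theorem 4.2 gives $\mathrm{OPT}\le\kappa s^*$, so $s^*\le R_*\le2s^*$ for small $\lambda$. The point from Lemma 4.5 thus lies in $\mathbb B(z_1,3s^*)$, within $\lambda R_*$ of a net point. On this ball each $\Phi$ is $O(R_*)$-Lipschitz. By Lemma 4.4, the squared output radius is at most
$$\big(\kappa^2-0.064\cdot39\varepsilon+O(\lambda+\sigma)\big)(1+O(K\lambda))\,\mathrm{OPT}^2\le(\kappa-\varepsilon)^2\,\mathrm{OPT}^2,$$
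because $0.064\cdot39>2.49>2\kappa$.

Building a layer takes $O(d)$ time per point in addition to Theorem 2.6, which we use with $\delta/2$. Computing the answer takes $O(1)$ queries. By Lemma 3.2, the update time is $n^{\rho(\alpha)+\delta}d^{O(1)}$. Finally $\rho(\alpha)=\beta/(2-\beta)\le24.3\varepsilon$, so the exponent is below $25\varepsilon$. ∎
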